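\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Mc}{Mc}

\title[Whitehead's problem for 3-manifold groups]{3-manifold groups, automorphic orbits and Whitehead's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Whitehead's problem for the fundamental group of any compact aspherical 3-manifold with incompressible boundary. That is, there is an algorithm which decides whether two elements, or more generally two finite lists of conjugacy classes of tuples, lie in the same orbit of the automorphism group. The same holds for a free-by-cyclic group if every conjugacy class grows either exponentially or at most linearly under the monodromy.

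The central case is that of graph manifolds. We cut the given elements along an invariant tree, match the pieces up to double cosets in the base groups of the Seifert blocks, and show that what remains is a system of linear equations over the integers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbits of the automorphism group}

Given two elements of a finitely generated group $G$, can one decide whether an automorphism carries the first to the second? Whitehead \cite{Wh} showed that one can when $G$ is free. We consider a stronger form of the question. A \emph{list} in $G$ is a finite sequence $(H_1,\dots,H_r)$ of finite tuples of elements. Two lists are \emph{conjugate} if $H_i'=g_iH_ig_i^{-1}$ for some $g_1,\dots,g_r\in G$. The \emph{mixed Whitehead problem} asks whether an automorphism of $G$ carries one given list to a conjugate of another. It includes the orbit problems for tuples of elements and for tuples of conjugacy classes. It is also the form needed in work on isomorphism problems and on conjugacy in $\Out(F_n)$ \cite{DT1,DT2}.

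Levitt and Vogtmann \cite{LV} gave a Whitehead algorithm for surface groups. The mixed problem was solved for torsion-free hyperbolic groups by Bogopolski and Ventura \cite{BV}, for all hyperbolic groups by Dahmani and Guirardel \cite{DG}, and for nilpotent groups by Dahmani and Touikan \cite{DT1}. Kharlampovich and Ventura \cite{KV} gave a Whitehead algorithm for toral relatively hyperbolic groups.

For 3-manifold groups the word, conjugacy \cite{Pr} and membership \cite{FW} problems are solvable; see the survey \cite{AFW}. The results above deal with Whitehead's problem when all the JSJ pieces are hyperbolic. They do not apply to graph manifolds, or to manifolds containing one, where the outer automorphism group typically involves several mapping class groups and a lattice of twists. We remove the restriction on the pieces:

\begin{thm}\label{thm:manifolds}
Let $M$ be a compact aspherical 3-manifold, orientable or not, whose boundary is empty or incompressible. Then the mixed Whitehead problem is solvable in $\pi_1M$.
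\end{thm}

When $M$ is closed, every automorphism of $\pi_1M$ is induced by a homeomorphism. So one can decide whether a homeomorphism of $M$ carries one finite family of loops to another, up to free homotopy.

For $F_n\rtimes_\varphi\Z$, a version of the problem in which automorphisms must preserve the fibre and its orientation has been solved by Dahmani and Touikan \cite{DT3} when $\varphi$ is unipotent of linear growth, and by Bartlett \cite{Ba} when $\varphi$ has finite order in $\Out(F_n)$. Our argument treats the full automorphism group, for a wider class of monodromies:

\begin{thm}\label{thm:fbc}
Let $G=F_n\rtimes_\varphi\Z$, and suppose that every conjugacy class of $F_n$ grows either exponentially or at most linearly under $\varphi$. Then the mixed Whitehead problem is solvable in $G$.
\end{thm}

Both proofs use a tree which is preserved by a finite index subgroup of $\Aut(G)$. Following Bass and Jiang \cite{BJ} and Levitt \cite{Le}, we describe most automorphisms one vertex at a time. The orbit problem does not split up in the same way, because a normal form is only defined up to sliding elements of edge groups from one syllable to the next. The work lies in finding these slides.

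For graph manifolds and for linear growth, the edge groups are virtually $\Z^2$. We first match the syllables up to double cosets, which is an orbit problem in virtually free groups. Passing from a canonical splitting to an orbit problem in the free quotients of its vertex groups is also the approach of \cite{DT3}. The stabiliser of the double cosets changes the slides by translations, so once we have generators for it the problem is linear. The other groups in the theorems are relatively hyperbolic. There we use a JSJ tree, as in \cite{KV}, and show that the slides are essentially unique.

Our algorithms depend on the group, and we make no claim of uniformity. We do not treat connected sums or compressible boundary; for Whitehead's method in free products see \cite{CZ}. Nor do we treat polynomial growth of higher degree, where the natural invariant trees can have edge groups containing $F_2$.

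\section{Background}

\subsection{Notation and conventions}\label{sec:conventions}

We write $\ad(u)$ for the automorphism $x\mapsto uxu^{-1}$, and $G_v$, $G_e$ for stabilisers in a tree. A tuple is \emph{elliptic} if the subgroup it generates fixes a vertex. The \emph{membership problem} always refers to finitely generated subgroups.

Since the group $G$ is fixed, an algorithm may use any finite amount of information about it, such as a graph of groups decomposition or a finite set of coset representatives. In particular, to solve the mixed Whitehead problem it is enough to decide the orbits of a finite index subgroup of $\Out(G)$ on conjugacy classes of lists.

A solution to the mixed Whitehead problem also decides whether two tuples are conjugate: append a generating tuple of $G$ to both lists. In particular it solves the word problem.

\subsection{Orbits and stabilisers}

\begin{defn}
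An action of a finitely generated group $\Gamma$ on a set $X$ is \emph{effective} if points of $X$ have finite descriptions, equality of points is decidable, and the generators act computably. It is \emph{tame} if in addition one can decide whether two points lie in the same orbit, and compute a finite generating set for the stabiliser of any point.
\end{defn}

When two points are known to lie in the same orbit, an element carrying one to the other can be found by search.

\begin{lem}\label{lem:tame}
Let $\Gamma$ act effectively on $X$ and on $Y$.
\begin{enumerate}[(i)]
\item Suppose that $\Gamma'\to\Gamma$ has finitely generated kernel and finite index image. If $\Gamma$ acts tamely on $X$, so does $\Gamma'$.
\item If a finite index subgroup of $\Gamma$ acts tamely on $X$, so does $\Gamma$.
\item Let $p\colon X\to Y$ be computable and equivariant, with finite fibres. If the action on $Y$ is tame, so is the action on $X$. The converse holds if $p$ is onto and its fibres are computable.
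\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Delta$ be the image. If $\gamma x=x'$, then $x'\in\Delta x$ exactly when $\Stab(x')\gamma$ meets $\Delta$. This can be read off from the action on the finite set $\Gamma/\Delta$. Schreier's method gives generators of $\Stab(x')\cap\Delta$. Lift them to $\Gamma'$ and add generators of the kernel.

(ii) Test each coset in turn. The stabiliser of $x$ is generated by its intersection with the subgroup, together with one element from each coset that meets it.

(iii) Using the action on $Y$, we reduce to the case $p(x)=p(x')$. The orbit of $x$ under $\Stab(p(x))$ is finite, so it can be listed, and Schreier's method gives $\Stab(x)$. For the converse, choose $x\in p^{-1}(y)$. Then $y'\in\Gamma y$ exactly when $\Gamma x$ meets $p^{-1}(y')$. Also, $\Stab(y)$ is generated by $\Stab(x)$ and one element carrying $x$ to each point of $\Gamma x\cap p^{-1}(y)$.
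\end{proof}

The next lemma is the linear step of the algorithm.

\begin{lem}\label{lem:linear}
Let $\Gamma$ and an abelian group $\Lambda$ have commuting effective actions on $X$. Let $x,x'\in X$, and let $\Lambda_0\le\Lambda$ be given by generators. Suppose we know whether $\Lambda x$ and $\Lambda x'$ lie in the same $\Gamma$-orbit, and we have finite generating sets for $\Stab_\Gamma(\Lambda x')$ and $\Stab_\Lambda(x')$. Then we can decide whether $\Gamma x$ meets $\Lambda_0x'$.
\end{lem}

\begin{proof}
If the two $\Lambda$-orbits are not in the same $\Gamma$-orbit, the answer is no. Otherwise search for $\gamma\in\Gamma$ and $\lambda\in\Lambda$ with $\gamma x=\lambda x'$. For each generator $\beta_j$ of $\Stab_\Gamma(\Lambda x')$, search for $\lambda_j\in\Lambda$ with $\beta_jx'=\lambda_jx'$, and let $L$ be generated by the $\lambda_j$. Since the actions commute, the orbit of $x'$ under $\Stab_\Gamma(\Lambda x')$ is $Lx'$. Hence $\Gamma x\cap\Lambda x'=\lambda Lx'$. This meets $\Lambda_0x'$ if and only if
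\[
\lambda\in\Lambda_0\,L\,\Stab_\Lambda(x'),
\]
which is a membership question in a finitely generated abelian group.
\end{proof}

\subsection{Hyperbolic and virtually abelian groups}

\begin{thm}[Dahmani--Guirardel \cite{DG}]\label{thm:DG}
Let $Q$ be a hyperbolic group, possibly with torsion. Then $\Aut(Q)$ is finitely generated and acts tamely on conjugacy classes of lists in $Q$.
\end{thm}

In the language of \cite{DG}, a list is a marked peripheral structure. The theorem combines their solution of the isomorphism problem for such structures with their computation of generators for the automorphisms preserving one.

\begin{lem}\label{lem:va}
The conclusion of Theorem~\ref{thm:DG} also holds if $Q$ is finitely generated and virtually abelian.
\end{lem}

\begin{proof}
Let $A$ be a characteristic free abelian subgroup of finite index, let $\Gamma$ be the kernel of $\Aut(Q)\to\Aut(Q/A)$, and let $C$ be the centraliser in $\GL(A)$ of the image of $Q$. The kernel of $\Gamma\to C$ is the finitely generated group $Z^1(Q/A;A)$. Its image is the stabiliser of the extension class in the finite group $H^2(Q/A;A)$, so has finite index.

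Grunewald and Segal \cite[Algorithms A and B]{GS} decide the orbits of an explicitly given arithmetic group on vectors, and compute generators of such a group. Stabilisers of vectors in $C$ are again explicitly given arithmetic groups. So $C$, and hence $\Gamma$, acts tamely on finite sequences of elements of $A$.

Regard a tuple as a homomorphism $\eta\colon F_m\to Q$. Record the induced map $\bar\eta\colon F_m\to Q/A$, and the values of $\eta$ on a basis of $R=\ker\bar\eta$ depending only on $\bar\eta$. Two tuples with the same record differ by a cocycle in $Z^1(F_m/R;A)$. Since $H^1(F_m/R;A)$ is finite, each record comes from finitely many $A$-conjugacy classes of tuples. Equality of these classes is a linear problem. By Lemma~\ref{lem:tame}(iii), $\Gamma$ acts tamely on lists up to $A$-conjugacy, and then on lists up to $Q$-conjugacy. Now apply Lemma~\ref{lem:tame}(ii).
\end{proof}

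In both classes of groups one can also compute generators for the centraliser of a tuple. See \cite{BH} for hyperbolic groups; for virtually abelian groups this is linear algebra.

\section{Automorphisms which preserve a tree}

\subsection{Nearly canonical trees}

Following Andrew and Martino \cite{AM}, a $G$-tree $T$ is \emph{canonical} if the action extends to $\Aut(G)$ along the map $\ad\colon G\to\Aut(G)$. It is \emph{nearly canonical} if the action extends to a finite index subgroup containing the inner automorphisms. Each $\varphi$ in that subgroup then acts by an isometry $f$ with $f(gx)=\varphi(g)f(x)$.

\begin{prop}[{\cite[\S3.1]{AM}}]\label{prop:AM}
If $G_0$ is a normal subgroup of finite index in a finitely generated group $G$, then any canonical action of $G_0$ on a tree extends to a nearly canonical action of $G$.
\end{prop}

\subsection{Arrows and normal forms}\label{sec:arrows}

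For the rest of this section, $G$ acts cocompactly on a tree $T$ with at least one edge. The vertices are coloured black and white, each edge has one endpoint of each colour, and $G$ preserves the colours. Choose representatives $e_1,\dots,e_p$ for the orbits of edges, with stabilisers $E_1,\dots,E_p$.

An \emph{arrow} is a triple $(i,g,j)$ with $g\in G$ and $1\le i,j\le p$. It has two \emph{ends}, at the objects $i$ and $j$. Arrows form a groupoid $\cG$ under $(i,g,j)(j,h,k)=(i,gh,k)$, and we identify $c\in E_i$ with $(i,c,i)$.

For an orbit $v$ of vertices, let $\cG_v$ consist of the arrows $(i,g,j)$ for which $e_i$ and $ge_j$ share an endpoint in that orbit. Such an arrow is given the colour of $v$, and is \emph{reduced} if $e_i\ne ge_j$.

Suppose that $e_i\neq ge_j$. List the edges of the geodesic from one to the other as $x_0e_{i_0},\dots,x_ne_{i_n}$, where $x_0=1$ and $x_n=g$. This gives the \emph{normal form}
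\[
(i,g,j)=a_1\cdots a_n,\qquad a_k=(i_{k-1},\,x_{k-1}^{-1}x_k,\,i_k),
\]
a product of reduced arrows of alternating colours. It is unique up to replacing $a_k,a_{k+1}$ by $a_kc^{-1},ca_{k+1}$ with $c\in E_{i_k}$. In other words, $\cG$ is the amalgam of the $\cG_v$ over the $E_i$.

Choose a vertex in the orbit $v$, with stabiliser $V$, and translate the relevant edges $e_i$, $i\in I$, so that they are incident to it. This identifies $\cG_v$ with $I\times V\times I$, and each $E_i$ with a subgroup of $V$.

\begin{defn}\label{def:A}
Given a group $V$ and subgroups $(E_i)_{i\in I}$, let $\cA(V)$ consist of all $(\varphi;(u_i)_{i\in I})$ such that $\varphi\in\Aut(V)$, $u_i\in V$, and $\varphi$ agrees with $\ad(u_i)$ on $E_i$. This is a group under $(\varphi;u_i)(\psi;v_i)=(\varphi\psi;\varphi(v_i)u_i)$. It acts on $I\times V\times I$ by
\[
(i,g,j)\longmapsto(i,\,u_i^{-1}\varphi(g)u_j,\,j).
\]
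\end{defn}

Every automorphism of $\cG_v$ which fixes the objects and is the identity on each $E_i$ arises in this way. The product of the groups $\cA(V)$, over the orbits of vertices, acts on the amalgam $\cG$ and takes normal forms to normal forms. It therefore maps to $\Out(G)$. The next lemma is the part of the analysis in \cite{BJ,Le} that we need.

\begin{lem}\label{lem:represent}
Let $S$ be a $G$-invariant set of vertices of one colour. Suppose $\varphi\in\Aut(G)$ acts on $T$ by a colour-preserving isometry $f$, and that:
\begin{enumerate}[(i)]
\item for each edge $e$ there is $g\in G$ such that $fe=ge$ and $\varphi=\ad(g)$ on $G_e$;
\item for each $v\in S$ there is $g\in G$ such that $fe=ge$ for all edges $e$ at $v$, and $\varphi=\ad(g)$ on $G_v$.
\end{enumerate}
Then the outer class of $\varphi$ is induced by an element of $\prod\cA(V)$ whose coordinates at $S$ are trivial.
\end{lem}

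\begin{proof}
Changing the representatives $e_i$ does not affect the statement. Choose them so that those meeting a given orbit in $S$ share a vertex of that orbit. Choose $g_i$ for $e_i$ as in (i), using the element from (ii) whenever $e_i$ meets $S$. Then $(i,g,j)\mapsto(i,g_i^{-1}\varphi(g)g_j,j)$ is an automorphism of $\cG$ inducing the outer class of $\varphi$. It preserves each $\cG_v$, is the identity on each $E_i$, and is the identity on $\cG_v$ for $v\in S$.
\end{proof}

\subsection{From tuples to equations}

\begin{prop}\label{prop:equations}
Suppose that every non-trivial element of $G$ has bounded fixed set in $T$. Suppose also that the vertex groups are finitely generated with solvable word problem, and that membership in their incident edge groups is decidable. Let $H,H'$ be tuples of the same length.

One can decide whether $H$ is elliptic, and if so find a vertex that it fixes. If it is not, one can compute reduced arrows $a_1,\dots,a_N$, a partition of their $2N$ ends, and finitely many sequences $a_1',\dots,a_N'$ of reduced arrows, with the following properties.
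\begin{enumerate}[(i)]
\item Each $a_k'$ has the same colour and joins the same objects as $a_k$. The ends in any one part are at the same object, and include an end of a white arrow.
\item An element $\alpha\in\prod\cA(V)$ carries $H$ to a conjugate of $H'$ if and only if, for one of the sequences,
\begin{equation}\label{eq:slides}
\alpha(a_k)=c_k\,a_k'\,d_k^{-1}\qquad(1\le k\le N)
\end{equation}
for some elements $c_k,d_k$ of the edge groups at the two ends of $a_k$, where ends in the same part receive the same element.
\end{enumerate}
\end{prop}

We call the unknowns $c_k,d_k$ the \emph{slides}.

\begin{proof}
The hypotheses allow us to compute normal forms. So we can solve the word problem in $G$, and compute distances, translation lengths and axes in $T$. By Serre's lemma, $H$ is elliptic if and only if its entries and their pairwise products are. In that case a fixed vertex is found by search.

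Otherwise, adjoin to $H$ a hyperbolic word $w$ in its entries, and adjoin the corresponding word $w'$ to $H'$. We may assume that $w'$ is hyperbolic, since if not we output no sequences. Conjugate $H$ so that some $e_i$ lies on the axis of $w$. Replace each entry $h$ fixing $e_i$ by $hw$, and change $H'$ correspondingly. Let the $a_k$ be the factors in the normal forms of the arrows $(i,h,i)$, $h\in H$. Their number is $N=\sum_hd(e_i,he_i)$, measuring between midpoints. Each junction between consecutive factors forms a part, and all the remaining ends form one more part. An edge $e_i$ lies on the axis of $w$ exactly when the normal form of $(i,w,i)$ begins and ends with different colours. So every part includes an end of a white arrow.

Suppose that $H'=x\alpha(H)x^{-1}$, where we regard $\alpha(H)$ as a tuple of loops at $i$. As $\alpha$ preserves normal forms, the edge $e=xe_i$ lies on the axis of $w'$ and satisfies
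\[
D(e):=\sum_{h'\in H'}d(e,h'e)=N.
\]
If $w'$ commutes with every entry of $H'$, we can multiply $x$ by a power of $w'$ to put $e$ in a chosen period of the axis. Otherwise $D$ tends to infinity in both directions along the axis. Indeed, $D$ is convex, and if it were bounded on a ray then each $[h',w']$ would fix a subray, and so be trivial. In either case we can list finitely many candidates for $e$.

For each candidate in the orbit of $e_i$, choose $x$ with $xe_i=e$. The condition becomes $\alpha(H)=c\,x^{-1}H'x\,c^{-1}$ for some $c\in E_i$. Take normal forms for the entries of $x^{-1}H'x$, and discard the candidate if their lengths, colours or objects differ from those for $H$. By uniqueness of normal forms, the condition is now exactly \eqref{eq:slides}.
\end{proof}

Given two lists, we apply this to each non-elliptic tuple and combine the results. This gives finitely many systems of the form \eqref{eq:slides}, one of which must be satisfied.

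\section{Seifert fibred groups}\label{sec:seifert}

\subsection{Lifting automorphisms from the base}

In this section $V$ is a finitely generated group with a normal subgroup of finite index whose centre $Z$ is infinite cyclic. We put $Q=V/Z$ and use bars for images in $Q$. Let $V^+$ be the centraliser of $Z$, which has index at most two, and let $Q^+$ be its image. We are given a finite family $(E_i)_{i\in I}$ of subgroups, and we assume one of the following.
\begin{enumerate}[(a)]
\item $Q$ is virtually free, and each $E_i$ has a finite index subgroup $A_i\cong\Z^2$ containing $Z$, with $\bar A_i=\langle t_i\rangle$ infinite cyclic.
\item $I$ is empty, and $Q$ is virtually the group of a closed orientable surface of positive genus.
\end{enumerate}
So $Q$ is hyperbolic or virtually abelian.

Let $\cA^+(V)\le\cA(V)$ consist of the elements for which $\varphi$ is the identity on $Z$. It has finite index, because $V$ has only finitely many subgroups of each finite index. Let $\Mc(Q)\le\Aut(Q)$ be the McCool group of automorphisms which restrict to a conjugation on each $\bar E_i$. This is the stabiliser of the conjugacy class of a list. By Theorem~\ref{thm:DG} and Lemma~\ref{lem:va}, it is finitely generated and acts tamely on conjugacy classes of lists.

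\begin{lem}\label{lem:lift}
The map $\cA^+(V)\to\Mc(Q)$ has finitely generated kernel and finite index image.
\end{lem}

\begin{proof}
For an element of the kernel, $\varphi$ is given by a cocycle in the finitely generated abelian group $Z^1(Q;Z)$. Given $\varphi$, each $u_i$ is determined up to the centraliser of $E_i$, which has virtually cyclic image in $Q$. So the kernel is virtually polycyclic.

In case (b), the group $H^2(Q;Z)$ is finitely generated of rank at most one, so it has finitely many automorphisms. A finite index subgroup of $\Aut(Q)$ therefore preserves $Q^+$ and fixes the extension class. Its elements lift to automorphisms which are the identity on $Z$.

In case (a) the extension class is torsion. So $V$ embeds with finite index in a split extension $\hat V=\hat Z\rtimes Q$, where $\hat Z\geq Z$ is infinite cyclic. An automorphism $\psi$ of $Q$ preserving $Q^+$ extends to an automorphism $\hat\psi$ of $\hat V$ which is the identity on $\hat Z$. The group $\cA(Q)$, formed with the subgroups $\bar E_i$, maps onto $\Mc(Q)$. Consider those $(\psi;u_i)\in\cA(Q)$ for which $\psi$ preserves $Q^+$, $\hat\psi$ preserves $V$, and each $u_i$ lies in $V^+\cap Q$, the intersection being taken in $\hat V$. They form a finite index subgroup. For such an element $\hat\psi$ agrees with $\ad(u_i)$ on $\hat Z\rtimes\bar E_i$, which contains $E_i$. Hence $(\hat\psi|_V;u_i)$ is a lift of $\psi$ to $\cA^+(V)$.
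\end{proof}

\subsection{Matching double cosets}

A \emph{configuration} in $V$ consists of a finite sequence of arrows in $I\times V\times I$, together with tuples $H_1,\dots,H_r$ in $V$. Two groups act on the configurations of a given shape.

The first is $\Gamma_V=(V^+)^r\rtimes\cA^+(V)$. Here $\cA^+(V)$ acts on arrows as in Definition~\ref{def:A} and on tuples through $\varphi$, while the $l$th copy of $V^+$ conjugates $H_l$.

The second is a free abelian group $\Lambda_V$. It has a factor $A_i\times A_j$ for each arrow $(i,g,j)$, acting by $g\mapsto cgd^{-1}$, and a factor $Z$ for each entry of each tuple, acting by left multiplication. The two actions commute.

\begin{prop}\label{prop:cosets}
The group $\Gamma_V$ acts tamely on the set of $\Lambda_V$-orbits of configurations, by an algorithm which is uniform in their shape.
\end{prop}

\begin{proof}
A $\Lambda_V$-orbit amounts to a sequence of double cosets $\langle t_i\rangle q\langle t_j\rangle$ in $Q$, together with the tuples $\bar H_1,\dots,\bar H_r$. Equality of such double cosets is decidable, since they are rational subsets of a virtually free group.

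First consider the tuples only up to $Q^+$-conjugacy. This relation is decidable, since we can find conjugators and centralisers in $Q$. Send each $Q^+$-class to its $Q$-class, and send each double coset $\langle t_i\rangle q\langle t_j\rangle$ to the conjugacy class of the pair
\[
(t_i,\;q\,t_j\,q^{-1}).
\]
This map is $\cA^+(V)$-equivariant: replacing $q$ by $\bar u_i^{-1}\bar\varphi(q)\bar u_j$ replaces the pair by a conjugate of its image under $\bar\varphi$. The class of the pair determines the double coset $C_Q(t_i)\,q\,C_Q(t_j)$, and $\langle t_i\rangle$ has finite index in its centraliser. So the map has finite fibres. By Lemmas~\ref{lem:lift} and~\ref{lem:tame}, the group $\cA^+(V)$ acts tamely on sequences of double cosets and $Q^+$-classes of tuples.

These sequences are the orbits of the normal subgroup $(V^+)^r$ on the set of $\Lambda_V$-orbits. So we can decide the orbits of $\Gamma_V$. To generate a stabiliser, take generators of the corresponding stabiliser in $\cA^+(V)$, and correct each by an element of $(V^+)^r$ found by search. Then add, for each $l$, generators for the preimage in $V^+$ of the centraliser of $\bar H_l$ in $Q^+$.
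\end{proof}

\begin{cor}\label{cor:geometric}
Let $G$ be torsion-free, and virtually the fundamental group of a compact Seifert fibred space or a closed Sol manifold. Then the mixed Whitehead problem is solvable in $G$.
\end{cor}

\begin{proof}
If $G$ is virtually abelian, use Lemma~\ref{lem:va}. In the remaining Seifert cases, $G$ has a normal subgroup of finite index which is the group of an orientable circle bundle over an orientable surface, and has infinite cyclic centre. So we may take $V=G$ and $I=\emptyset$, and $\cA^+(V)$ has finite index in $\Aut(G)$. The conjugacy class of a list splits into finitely many $V^+$-classes. For each of these apply Lemma~\ref{lem:linear} with $\Lambda_0$ trivial. Its hypotheses hold by Proposition~\ref{prop:cosets}, and because $\Lambda_V$ acts freely.

In the Sol case, $G$ has a normal subgroup $G_0=\Z^2\rtimes\Z$ of finite index with trivial centraliser and finite outer automorphism group. So $\Out(G)$ is finite, and we need only decide conjugacy of $m$-tuples. Now $H$ and $H'$ are conjugate exactly when $(H',1)\in\Delta(H,1)\Delta$, where $\Delta\le G^{m+1}$ is the diagonal. Double cosets in virtually polycyclic groups are separable \cite{LW}, so this is decidable.
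\end{proof}

\section{Graph manifolds and linear growth}

\subsection{Strategy}

The argument in this section has four steps.
\begin{itemize}
\item Pass to a normal subgroup $G_0$ of finite index which is built from products $F\times\Z$ glued along tori. Its tree is nearly canonical for $G$.
\item Show that a finite index subgroup of $\Out(G)$ comes from the groups $\cA^+(V)$.
\item Match the arrows in \eqref{eq:slides} up to double cosets, using Proposition~\ref{prop:cosets}.
\item Solve for the slides, using Lemma~\ref{lem:linear}.
\end{itemize}

\subsection{The tree}

\begin{defn}\label{def:graphlike}
A torsion-free group $G$ is \emph{graph-like} if it has a finite index subgroup $G_0$ acting cocompactly on a tree $T$, coloured as in Section~\ref{sec:arrows}, so that:
\begin{enumerate}[(i)]
\item The stabiliser $A_b$ of a black vertex $b$ is isomorphic to $\Z^2$, and fixes every edge at $b$.
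\item The stabiliser of a white vertex $w$ is $F_w\times Z_w$, where $F_w$ is free of finite rank at least two and $Z_w\cong\Z$. We have $Z_w\le A_b$ for each neighbour $b$, and $A_b\cap A_{b'}=Z_w$ for distinct neighbours.
\item Each black vertex has at least two neighbours, and $Z_w\cap Z_{w'}=1$ for any two of them.
\end{enumerate}
\end{defn}

These conditions pass to finite index subgroups, so we always take $G_0$ normal in $G$. By (i) and cocompactness, black vertices have finite valence.

\begin{prop}\label{prop:examples}
The following groups are graph-like.
\begin{enumerate}[(i)]
\item Torsion-free groups which are virtually $\pi_1N$, where $N$ is a compact orientable irreducible graph manifold that is neither Seifert fibred nor Sol.
\item The groups $F_n\rtimes_\varphi\Z$ with $\varphi$ of linear growth.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The manifold $N$ has a finite cover whose JSJ pieces are all products $\Sigma\times S^1$ with $\chi(\Sigma)<0$ \cite{KL}. Take the JSJ tree of this cover, colour its vertices white, and add a black vertex in the middle of each edge. Condition (ii) holds because boundary subgroups of $\pi_1\Sigma$ form a malnormal family. Condition (iii) holds because the fibres on the two sides of a JSJ torus are not isotopic.

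(ii) Let $G_0$ be the mapping torus of a unipotent power of $\varphi$, and use the tree of cylinders constructed in \cite[\S5.2]{AM}. Colour the cylinder vertices black. Their stabilisers are pairwise distinct maximal $\Z^2$ subgroups, each fixing its incident edges, of which there are at least two. The other stabilisers have the form $F_w\times\langle s_w\rangle$, where $F_w$ has finite rank at least two and $s_w$ maps to $1$ under the fibration $G_0\to\Z$. This stabiliser is the centraliser of $s_w$.

Distinct maximal $\Z^2$ subgroups of $F_w\times\Z$ meet exactly in the centre, which gives condition (ii). If $s_w,s_{w'}\in A_b$ have a common non-trivial power, then $s_w=s_{w'}$, since both map to $1$. Then $w=w'$, which gives condition (iii).
\end{proof}

For the rest of this section $G$ is graph-like.

\begin{lem}\label{lem:canonical}
The action of $G_0$ on $T$ extends to a nearly canonical action of $G$, in which every non-trivial element has bounded fixed set.
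\end{lem}

\begin{proof}
An element of $G_0$ fixing two edges at a white vertex $w$ lies in $Z_w$. By condition (iii), a path fixed by a non-trivial element of $G_0$ therefore has at most one white vertex in its interior. So fixed sets are bounded.

Let $K\le G_0$ contain $F_2$ and have a non-trivial central element $z$. If $z$ were hyperbolic, $K$ would act faithfully on its axis, which is impossible. So $K$ preserves the bounded fixed set of $z$, and fixes a vertex, necessarily white. Thus the white vertices correspond bijectively to the maximal subgroups of this kind. The black vertices correspond bijectively to the copies of $\Z^2$ which are intersections of two white stabilisers. Adjacency is inclusion. So $T$ is canonical for $G_0$, and Proposition~\ref{prop:AM} applies. Finally, each non-trivial element of $G$ has a non-trivial power in $G_0$.
\end{proof}

The stabiliser $V$ in $G$ of a white vertex $w$ satisfies assumption (a) of Section~\ref{sec:seifert}, with $Z=Z_w$ and $A_i=E_i\cap G_0$. Let $\cA^+$ be the product of the groups $\cA^+(V)$ over the orbits of white vertices. It acts trivially on black arrows.

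\begin{lem}\label{lem:finiteindex}
The image of $\cA^+$ has finite index in $\Out(G)$.
\end{lem}

\begin{proof}
Let $\Pi\le\Aut(G)$ be the finite index subgroup preserving $G_0$ and each $G$-orbit of edges. For a black vertex $b$, the stabiliser $\Pi_b$ has the same image in $\Out(G)$ as $\Pi$. A finite index subgroup of $\Pi_b$ fixes all the edges at $b$. It then preserves two independent cyclic subgroups $Z_w,Z_{w'}$ of $A_b$. So a further finite index subgroup acts trivially on both $A_b$ and $G_b/A_b$. Modulo conjugation by $A_b$, the automorphisms of $G_b$ with this property form the finite group $H^1(G_b/A_b;A_b)$.

There are finitely many orbits of black vertices. So a finite index subgroup of $\Out(G)$ satisfies the hypotheses of Lemma~\ref{lem:represent}, with $S$ the set of black vertices. The result follows, since $\cA^+(V)$ has finite index in $\cA(V)$.
\end{proof}

\subsection{Solving the equations}

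\begin{thm}\label{thm:graphlike}
The mixed Whitehead problem is solvable in every graph-like group.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:finiteindex} it is enough to decide the orbits of $\cA^+$. Proposition~\ref{prop:equations} applies: edge groups have finite index at black vertices, and at white vertices membership can be tested in the virtually free quotient. We may assume that corresponding tuples in the two lists are non-trivial, and are either both elliptic or both non-elliptic.

\emph{Elliptic tuples.} We assign a vertex $v(H)$ to each elliptic tuple $H$. If $\langle H\rangle$ is virtually contained in some $Z_w$, then $w$ is unique and we take $v(H)=w$. Otherwise $\langle H\rangle$ virtually fixes at most one black vertex, and we take that vertex if it exists. In the remaining case $H$ fixes exactly one vertex, which we take. The assignment commutes with conjugation and with $\cA^+$, and so $H$ fixes $v(H)$.

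It is also computable, starting from any fixed vertex. At a black vertex, test the finitely many neighbours $w$ for virtual containment in $Z_w$. At a white vertex $w$, consider the image of $\langle H\rangle\cap G_0$ in $F_w$. If it is non-trivial and lies in the image of some $A_b$, move to $b$. Otherwise $v(H)=w$.

If $v(H)$ and $v(H')$ lie in different orbits, the answer is no. Otherwise conjugate so that both are the chosen representative, with stabiliser $V$. The condition on $\alpha$ is then that its coordinate at this vertex carries $H$ to a $V$-conjugate of $H'$. At a black vertex this does not involve $\alpha$, and we check it by Lemma~\ref{lem:va}. At a white vertex, we consider separately each of the at most two $V^+$-classes in the $V$-class of $H'$.

\emph{Non-elliptic tuples.} These give finitely many systems \eqref{eq:slides}. Each $A_i$ has finite index in $E_i$. By absorbing coset representatives into the $a_k'$, and increasing the number of systems, we may assume that all the slides lie in the groups $A_i$.

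\emph{The linear problem.} Fix one of the finitely many cases. Let $x$ consist of the arrows $a_k$ and the elliptic tuples at white vertices, and define $x'$ in the same way from the second list. Let $\Gamma$ be the product of the groups $\Gamma_V$. Let $\Lambda$ be the product of the groups $\Lambda_V$, together with a factor $A_i\times A_j$ for each black arrow. Let $\Lambda_0\le\Lambda$ be the subgroup in which ends in the same part receive the same element, and all coordinates acting on tuples are trivial. We must decide whether $\Gamma x$ meets $\Lambda_0x'$.

We check the hypotheses of Lemma~\ref{lem:linear}. The $\Lambda$-orbit of a black arrow is a coset of $A_b$ in $G_b$, and $\Gamma$ fixes it. So Proposition~\ref{prop:cosets}, applied at each white vertex, decides whether $\Lambda x$ and $\Lambda x'$ are in the same $\Gamma$-orbit and computes $\Stab_\Gamma(\Lambda x')$. The group $\Stab_\Lambda(x')$ is a product over the arrows $(i,g,j)$ of $x'$. The factor for such an arrow consists of the pairs $(c,g^{-1}cg)$ with $c\in A_i\cap gA_jg^{-1}$. This intersection is $A_b$ for a black arrow. For a white arrow it is $Z_w$, since the arrow is reduced. So Lemma~\ref{lem:linear} applies.
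\end{proof}

We will also need the following.

\begin{lem}\label{lem:membership}
Graph-like groups have solvable membership problem.
\end{lem}

\begin{proof}
It suffices to treat $G_0$. By \cite{KWM}, a finite graph of groups with polycyclic edge groups has solvable membership problem provided that, for a finitely generated subgroup $K$ of a vertex group and an incident edge group $A$, one can do the following: decide membership in $K$, decide whether $K$ meets a given coset of $A$, and compute generators for $K\cap A$.

This is clear at black vertices. At a white vertex, Nielsen reduction in $F_w$ gives a generator of $K\cap Z_w$ and elements of $K$ lifting a basis of its image. The edge group $A$ is the full preimage of a cyclic subgroup of $F_w$. So all three tasks reduce to standard ones in a free group.
\end{proof}

\section{Relative hyperbolicity}

\subsection{Strategy}

The purpose of this section is to pass from the groups already treated to those which are hyperbolic relative to them.

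\begin{prop}\label{prop:relhyp}
Let $G$ be finitely generated, torsion-free and one-ended. Suppose it is hyperbolic relative to a finite family $\cP$ of infinite, finitely generated proper subgroups, whose conjugacy classes are permuted by $\Aut(G)$. If the mixed Whitehead problem and the membership problem are solvable in each $P\in\cP$, then the mixed Whitehead problem is solvable in $G$.
\end{prop}

We keep these hypotheses until Section~\ref{sec:final}. The steps are these.
\begin{itemize}
\item Write down the equations \eqref{eq:slides} for the canonical JSJ tree.
\item Show that the non-elementary vertices determine the slides, up to twists which can be ignored.
\item Once the slides are known, solve a mixed Whitehead problem at each elementary vertex.
\end{itemize}

\subsection{The JSJ tree}

A subgroup is \emph{elementary} if it is cyclic or parabolic. As $G$ is torsion-free, maximal elementary subgroups are malnormal, and distinct ones intersect trivially. We recall the description of the canonical JSJ tree, specialised to our setting.

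\begin{thm}[{Guirardel--Levitt \cite[\S3.3 and \S4]{GL}}]\label{thm:GL}
There is a canonical cocompact $G$-tree $T$, coloured black and white, with the following properties.
\begin{enumerate}[(i)]
\item The stabilisers of black vertices are pairwise distinct maximal elementary subgroups.
\item Each white vertex is either \emph{rigid} or a \emph{surface vertex}. The stabiliser of a surface vertex is the group of a compact hyperbolic surface, and its incident edge groups are exactly the boundary subgroups.
\item A finite index subgroup of $\Out(G)$ acts trivially on $T/G$ and induces inner automorphisms of the rigid vertex groups.
\end{enumerate}
\end{thm}

In (ii), every boundary component carries an edge because $G$ is one-ended. All stabilisers are finitely generated. Indeed, the white ones are vertex groups of a JSJ tree with finitely generated stabilisers \cite{GL2}. They are also relatively quasiconvex \cite{GL}, so their maximal parabolic subgroups are finitely generated \cite{O1}.

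By (i), a non-trivial element fixes at most one black vertex. So it has bounded fixed set, and distinct edges at a white vertex have stabilisers intersecting trivially.

The conjugacy problem in $G$ is solvable by \cite{Bu}. Membership in each $P\in\cP$ is decidable \cite[Chapter 5]{O1}, and so is membership in a cyclic black stabiliser, which is a centraliser. This decides membership in edge groups at white vertices. At black vertices it is decidable by hypothesis. So Proposition~\ref{prop:equations} applies whenever $T$ has an edge.

\begin{lem}\label{lem:simconj}
One can decide whether two tuples in $G$ are conjugate.
\end{lem}

\begin{proof}
We use a theorem of Minasyan and Osin \cite{MO} (see also \cite[Theorem 7.1]{AMS}). If $K\le G$ is not elementary, and a homomorphism $K\to G$ sends every element to a conjugate of itself, then it is the restriction of an inner automorphism of $G$. This is clearly also true if $K$ is cyclic.

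Given $H$ and $H'$, run three searches in parallel: for a conjugator, for a word $W$ such that $W(H)$ and $W(H')$ are not conjugate, and for a conjugate of $H$ inside some $P\in\cP$. If the second search never ends, then $H\mapsto H'$ defines a homomorphism as above. So one of the searches ends, and only the third leaves anything to do.

Suppose then that $H$ lies in $P$ and has a non-trivial entry $h$. If the corresponding entry of $H'$ is not conjugate to $h$, the answer is no. Otherwise conjugate $H'$ to make them equal. By malnormality any conjugator lies in $P$. So we check that $H'$ lies in $P$, and decide conjugacy there.
\end{proof}

\subsection{Finding the slides}

\begin{lem}\label{lem:rigid}
Let $a,a'$ be reduced white arrows from $i$ to $j$. There is at most one pair $(c,d)\in E_i\times E_j$ with $a=ca'd^{-1}$, and one can decide whether it exists.
\end{lem}

\begin{proof}
If $(c,d)$ and $(c_1,d_1)$ are solutions, then $c_1^{-1}c$ fixes two edges at a white vertex, so is trivial.

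Add the cyclic black stabilisers to $\cP$, one from each conjugacy class not already present. The group is still relatively hyperbolic \cite{O2}. After conjugating by fixed elements, $c$ and $d$ lie in members of this family. Write $a$ and $a'$ as words in a finite generating set. The relation $ca'd^{-1}a^{-1}=1$ labels a cycle in the relative Cayley graph with at most two parabolic edges. These lie in different peripheral cosets, because $a$ joins distinct black vertices, so they are isolated components. The word lengths of isolated components are bounded by a constant multiple of the length of the cycle \cite[Lemma 2.27]{O1}. This leaves finitely many pairs to test.
\end{proof}

\begin{lem}\label{lem:surface}
Let $V$ be a surface vertex group, and let $a_k$ be reduced arrows at this vertex, from $i_k$ to $j_k$. Suppose that $\beta\in\cA(V)$ satisfies $\beta(a_k)=c_ka_kd_k^{-1}$, with $c_k\in E_{i_k}$ and $d_k\in E_{j_k}$. Then there are $z_i\in E_i$ such that $c_k=z_{i_k}$ and $d_k=z_{j_k}$ for all $k$.
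\end{lem}

\begin{proof}
Fix $i$, and write $E_i=\langle t\rangle$. Without changing the action on arrows, we may take $\beta=(\varphi;u_j)$ with $u_i=1$. By the Dehn--Nielsen theorem, $\varphi$ is induced by a homeomorphism of the surface. Its lift to the universal cover preserves the boundary line $L_i$ stabilised by $E_i$, and commutes with $t$. The other boundary lines are linearly ordered by their position around the boundary. Both $\varphi$ and $t$ preserve this order, and each orbit of $t$ is unbounded in both directions.

A reduced arrow $a=(i,g,j)$ determines a line $L=gL_j\ne L_i$. If $\beta(a)\in t^maE_j$, then $\varphi L=t^mL$. Suppose another arrow leaving $i$ gives $\varphi L'=t^nL'$. The line $L'$ lies between $t^{-s}L$ and $t^sL$ for some $s$. Applying $t^{-ml}\varphi^l$, we see that $t^{(n-m)l}L'$ lies between the same two lines for every $l$. Hence $m=n$. Arrows arriving at $i$ are covered by taking inverses.
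\end{proof}

Once the slides are known, we are left with exact equations.

\begin{lem}\label{lem:exact}
Let $V$ have solvable mixed Whitehead problem, and let $(E_i)_{i\in I}$ be a finite family of finitely generated subgroups. One can decide whether an element of $\cA(V)$ carries given arrows $a_k$ to given arrows $a_k'$, and a given list to a conjugate of another.
\end{lem}

\begin{proof}
Form the graph with vertex set $I$ and an edge for each $a_k=(i,g_k,j)$. Choose a rooted spanning tree in each component. Let $x_i\in V$ be the product of the $g_k^{\pm1}$ along the path from the root to $i$. To each component associate the tuple consisting of the elements $x_ig_kx_j^{-1}$ for its edges, and the elements $x_iyx_i^{-1}$ for its vertices, where $y$ runs through generators of $E_i$. Do the same with the $a_k'$, using the same spanning trees, and append these tuples to the two lists.

If $(\varphi;u_i)$ is a solution, then $\varphi$ carries the first enlarged list to a conjugate of the second. Conversely, suppose $\varphi$ does so, with conjugator $u$ on a given component. Put $u_i=\varphi(x_i)^{-1}ux_i'$ on that component. Then $\varphi=\ad(u_i)$ on $E_i$, and $u_i^{-1}\varphi(g_k)u_j=g_k'$.
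\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relhyp}]
If $T$ is a point, then either $G$ is a closed surface group and Theorem~\ref{thm:DG} applies, or $\Out(G)$ is finite and Lemma~\ref{lem:simconj} applies.

Otherwise let $\cA$ be the product of the groups $\cA(V)$ over the orbits of black vertices and surface vertices. An edge at a white vertex is determined by its stabiliser, and edges at surface vertices have infinite cyclic stabilisers. So by Theorem~\ref{thm:GL}(iii), a finite index subgroup of $\Out(G)$ satisfies the hypotheses of Lemma~\ref{lem:represent}, with $S$ the set of rigid vertices. It is therefore enough to decide the orbits of $\cA$. As before, we may assume that corresponding tuples are non-trivial, and both elliptic or both not.

\emph{Elliptic tuples.} Find vertices fixed by $H$ and by $H'$. Suppose one of these vertices is rigid, or is a surface vertex at which the tuple lies in a boundary subgroup. Then $\cA$ fixes the conjugacy class of that tuple, so we only need to apply Lemma~\ref{lem:simconj}. Otherwise each vertex found is either the only black vertex, or the only vertex, fixed by its tuple. The two must then lie in the same orbit. After conjugating both tuples into the chosen vertex group $V$, the condition is that the coordinate of $\alpha$ in $\cA(V)$ carries $H$ to a $V$-conjugate of $H'$.

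\emph{White vertices.} The non-elliptic tuples give finitely many systems \eqref{eq:slides}. Fix one of them. At a rigid vertex $\alpha$ is trivial, and Lemma~\ref{lem:rigid} either finds the only possible slides or shows that there is no solution.

At a surface vertex, each $E_i=\langle t_i\rangle$ is its own centraliser. So the double coset $E_igE_j$ is determined by the conjugacy class of $(t_i,gt_jg^{-1})$. By Theorem~\ref{thm:DG} we can decide whether some $\alpha_V^0\in\cA(V)$ matches all the double cosets and elliptic tuples at this vertex. If there is none, the system has no solution. If there is one, find it, and record the slides $c_k^0,d_k^0$ that it produces.

We claim that if the system has a solution $\alpha$, then it has one with the recorded slides. Apply Lemma~\ref{lem:surface} to $\alpha_V(\alpha_V^0)^{-1}$ and the arrows $a_k'$, at each surface vertex. It shows that the slides of $\alpha$ at an object $i$ differ from the recorded ones by a single $z_i\in E_i$. Put $z_i=1$ if the white endpoint of $e_i$ is rigid. Since $z_i$ centralises $E_i$, the map $(i,g,j)\mapsto(i,z_i^{-1}gz_j,j)$ is induced by an element of $\cA$. Composing $\alpha$ with it multiplies every slide at $i$ by $z_i^{-1}$, and does not affect the conditions on elliptic tuples. This proves the claim.

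\emph{Black vertices.} Each part of the partition includes an end of a white arrow, so every slide now has a value. If two ends in the same part have received different values, the system has no solution. Otherwise it remains to solve $\alpha(a_k)=c_ka_k'd_k^{-1}$ at each black vertex, with known right hand sides, together with the conditions on elliptic tuples there. The vertex group is infinite cyclic or conjugate to a member of $\cP$, so Lemma~\ref{lem:exact} applies.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:final}

Each peripheral subgroup that occurs below is virtually $\Z^2$, virtually $F\times\Z$ with $F$ non-abelian free, or graph-like. Any subgroup of one of these kinds in a relatively hyperbolic group is parabolic. This is because copies of $\Z^2$ are parabolic, distinct maximal parabolic subgroups have finite intersection, and each such group is virtually generated by copies of $\Z^2$ which are linked by chains of infinite intersections. It follows that automorphisms permute the conjugacy classes of these peripheral subgroups.

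\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
The group $G=\pi_1M$ is torsion-free, and is either trivial or one-ended. Let $M_0$ be $M$ or its orientation double cover, and cut $M_0$ along its JSJ tori. If $M_0$ is Seifert fibred or Sol, use Corollary~\ref{cor:geometric}. If it is any other graph manifold, use Proposition~\ref{prop:examples} and Theorem~\ref{thm:graphlike}.

Otherwise some piece is not Seifert fibred. By geometrisation each such piece has a geometrically finite hyperbolic structure, and its group is hyperbolic relative to its boundary tori. By Dahmani's combination theorem \cite{Da}, $\pi_1M_0$ is hyperbolic relative to the groups of the maximal connected unions of Seifert pieces and of the remaining tori. The finite extension $G$ is then hyperbolic relative to subgroups commensurable with these \cite{Dr}. They have solvable mixed Whitehead problem by Corollary~\ref{cor:geometric} and Theorem~\ref{thm:graphlike}, and solvable membership problem by \cite{FW}. Now apply Proposition~\ref{prop:relhyp}.
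\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbc}]
First suppose that $\varphi$ grows at most linearly. If it has finite order in $\Out(F_n)$, then $G$ is virtually $F_n\times\Z$. The mixed Whitehead problem is solvable by Corollary~\ref{cor:geometric}, and the membership problem by \cite{FW}. If it has infinite order, then $G$ is graph-like, and both problems are solvable by Theorem~\ref{thm:graphlike} and Lemma~\ref{lem:membership}.

Now suppose that some conjugacy class grows exponentially. Then $G$ is hyperbolic relative to the mapping tori of the non-trivial maximal polynomially growing subgroups of $F_n$ \cite{GaL,Gh,DL}. These subgroups have finite rank, and by hypothesis the induced monodromies grow at most linearly. So the peripheral subgroups are covered by the first paragraph. Since $G$ is torsion-free and one-ended, Proposition~\ref{prop:relhyp} completes the proof.
\end{proof}

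\end{document}
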